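\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ov}{\overline}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
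\DeclareMathOperator{\rank}{rank}

\title[Rees's joint-reduction-number-zero theorem for modules]{Normal Buchsbaum-Rim coefficients and Rees's joint-reduction-number-zero theorem for modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kleiman asked whether Rees's numerical criterion for two ideals to have normal joint reduction number zero extends to modules. Katz, Kodiyalam and Verma treated two-dimensional regular local rings. We answer the question under Rees's original hypotheses, that is, over every two-dimensional analytically unramified Cohen-Macaulay local ring with infinite residue field. The criterion follows from a sharp estimate for the failure of the joint reduction equation, which holds for any number of modules and does not require finite colength. We also show that a module and its ideal of maximal minors have the same first and second normal coefficients, and we determine the rings over which the theorem of Katz, Kodiyalam and Verma holds.
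\end{abstract}

\maketitle

The subject of this paper is the joint reduction number of a family of modules over a two-dimensional local ring that need not be regular, rational or even normal. Throughout, $(R,\m,k)$ is a two-dimensional analytically unramified Cohen-Macaulay local ring with infinite residue field, $\lambda$ denotes length, and a bar denotes integral closure. For an $\m$-primary ideal $I$, let $\ov{e}_2(I)$ be the constant term of the polynomial that equals $\lambda(R/\ov{I^n})$ for large $n$. A question of S.~Kleiman, recorded in \cite{KKV2025}, asks for an extension of the following result \cite[Theorem 2.5]{Res1981} to submodules of finite colength in free modules.

\begin{theorem}[Rees]\label{thm:rees}
Two $\m$-primary ideals $I,J$ of $R$ satisfy $\ov{e}_2(IJ)=\ov{e}_2(I)+\ov{e}_2(J)$ if and only if there are $a\in I$ and $b\in J$ with
$\ov{I^mJ^n}=a\ov{I^{m-1}J^n}+b\ov{I^mJ^{n-1}}$ for all $m,n\geq 1$. In that case $\ov{IJ}=\ov{I}\cdot\ov{J}$.
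\end{theorem}

Katz, Kodiyalam and Verma \cite{KKV2025} found the appropriate notion of joint reduction, in which a module $M_i$ of rank $r_i$ contributes a submodule $B_i$ generated by $r_i$ elements. Their main theorem \cite[Theorem 12]{KKV2025} says that if $R$ is \emph{regular} and $M_1,M_2$ are integrally closed, then $M_1M_2=B_1M_2+M_1B_2$ for every joint reduction $(B_1,B_2)$; the case of ideals is in \cite{Vrm1990}. Both of their proofs rest on quadratic transforms and on the theory of \cite{Kdy1995}, which needs regularity. Moreover, over a regular ring the numerical side of Rees's criterion reads $0=0+0$, so the equivalence itself is not tested there.

We answer Kleiman's question with no hypothesis beyond those of Rees. Let $M$ have finite colength in a free module $F$ of rank $r$. Let $S_n(M)$ be the image of its $n$th symmetric power in $S_n(F)$, and let $I(M)$ be its ideal of maximal minors. We define the \emph{normal Buchsbaum-Rim coefficients} of $M$ by
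\begin{equation}\label{eq:coeff}
\lambda\left(\frac{S_n(F)}{\ov{S_n(M)}}\right)=\sum_{i=0}^{r+1}(-1)^i\,\ov{e}_i(M)\binom{n+r-i}{r+1-i}\qquad (n\gg 0).
\end{equation}
For $r=1$ these are the normal Hilbert coefficients. For $r>1$ the coefficient $\ov{e}_2(M)$ is no longer the constant term, and Example \ref{ex:cubic} shows that the next theorem would be false with the constant term in its place. The product $M_1M_2$ is the image of $M_1\otimes M_2$ in $F_1\otimes F_2$.

\begin{theorem}\label{thm:main}
For $i=1,2$, let $M_i$ be a submodule of finite colength in a free $R$-module $F_i$ of rank $r_i$, and put $I_i=I(M_i)$. The following are equivalent.
\begin{enumerate}
\item $\ov{e}_2(M_1M_2)=\ov{e}_2(M_1)+\ov{e}_2(M_2)$.
\item There are $r_i$-generated submodules $B_i\subseteq M_i$ such that, for all $m,n\geq 1$,
$$
\ov{S_m(M_1)S_n(M_2)}=B_1\,\ov{S_{m-1}(M_1)S_n(M_2)}+B_2\,\ov{S_m(M_1)S_{n-1}(M_2)}.
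$$
\item The equations in {\rm (2)} hold for every joint reduction $(B_1,B_2)$ of $(M_1,M_2)$.
\item $\ov{e}_2(I_1I_2)=\ov{e}_2(I_1)+\ov{e}_2(I_2)$.
\end{enumerate}
When they hold, $\ov{M_1M_2}=\ov{M_1}\cdot\ov{M_2}$.
\end{theorem}

We prove more than this. Theorem \ref{thm:defect} treats any number of torsion-free modules that are locally free on the punctured spectrum, and it measures the failure of the joint reduction equation. For the two modules above and any joint reduction, it gives
$$
\ov{e}_2(M_1)+\ov{e}_2(M_2)-\ov{e}_2(M_1M_2)=\sup_{m,n}\ 
\frac{\lambda\left(\dfrac{\ov{S_m(M_1)S_n(M_2)}}{S_m(B_1)\ov{S_n(M_2)}+\ov{S_m(M_1)}S_n(B_2)}\right)}{\rank S_m(F_1)S_n(F_2)}.
$$
The ratio is non-decreasing in $m$ and $n$ and converges at an explicit rate, so a single equation of known degree decides whether (1)--(4) hold. It follows that the theorem of Katz, Kodiyalam and Verma holds over $R$ exactly when $\ov{e}_2$ vanishes on all $\m$-primary ideals. In particular it holds over every two-dimensional pseudo-rational local ring with infinite residue field, and there it holds for all integrally closed torsion-free modules, whether or not their double duals are free.

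Several earlier results concern ideals. Masuti and Verma \cite{MstVrm2014} reproved Theorem \ref{thm:rees} and expressed $\ov{e}_2(I)+\ov{e}_2(J)-\ov{e}_2(IJ)$ as the length of a local cohomology module; this contains the displayed formula for two $\m$-primary ideals. A three-dimensional version for ideals is in \cite{MPV2014}, while we stay in dimension two. Our cohomological method goes back to Lipman's proof of the product theorem for rational singularities \cite[\S 7]{Lpm1969}. Closest to it is the work of Okuma, Watanabe and Yoshida on normal surface singularities: for two line bundles on a resolution, our sequence \eqref{eq:ses} and formula \eqref{eq:D} are in \cite[Proposition 2.6]{OWY2016}, and our modules of genus zero are the analogues of their $p_g$-ideals. Lowering the rank by factoring out general sections is Serre's classical device; a generic form of it was applied to integrally closed modules by Hong and Ulrich \cite{HngUlr2014}.

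Our approach is to pass to a modification $X$ of $\Spec R$ on which $M$ becomes a vector bundle $\EE$. The obstruction to the joint reduction equation is then computed by the groups $H^1(X,S_n(\EE))$. In rank one their length is eventually constant, but in higher rank it can grow with $n$. The main new point is that their length \emph{per unit of rank} converges, and that the limit depends only on $\det\EE$. We obtain one inequality from a filtration of $\EE$ and the other from Cramer's rule. A monotonicity property of multigraded Hilbert functions then carries this asymptotic information down to every degree.

The paper is arranged as follows. In \S1 we translate integral closures and joint reductions into statements about vector bundles. In \S2 we define the genus of a module and prove the convergence just described. The general form of Rees's criterion is proved in \S3. In \S4 we identify the genus with $\ov{e}_2$, show that $\ov{e}_i(M)=\ov{e}_i(I(M))$ for $i=1,2$, and deduce Theorem \ref{thm:main}. In \S5 we specialise to genus zero and to pseudo-rational rings, and settle the question left open in \cite[Remark 13]{KKV2025}. In \S6 we compute the joint normal Buchsbaum-Rim function. The appendix, \S7, proves the monotonicity property.

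\section{Joint reductions of modules and vector bundles}

Let $K$ be the total quotient ring of $R$, a finite product of fields, and let $U=\Spec R\setminus\{\m\}$. In this section we fix the class of modules to be studied and describe their integral closures and joint reductions geometrically.

\begin{definition}
An \emph{admissible module} of rank $r\geq1$ is a finitely generated $R$-submodule $M$ of $V\cong K^r$ such that $KM=V$ and $M_P$ is free for every $P\in U$. We write $S(M)=\bigoplus_n S_n(M)$ for the $R$-subalgebra of the symmetric algebra $S(V)$ generated by $M$. The \emph{integral closure} $\ov{M}$ is the set of elements of $M^{**}=H^0(U,\widetilde{M})\subseteq V$ that are integral over $S(M)$. The image of $\bigwedge^rM$ in $\bigwedge^rV\cong K$ is denoted by $I(M)$.
\end{definition}

A submodule $M$ of finite colength in a free module $F$ is admissible. In that case $M^{**}=F$, the module $\ov{M}$ is the integral closure of $M$ in $F$, and $I(M)$ is the ideal of maximal minors. If $R$ is normal, every non-zero finitely generated torsion-free module is admissible, and $\ov{M}$ is its integral closure in the sense of \cite{Res1987}.

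Given admissible modules $M_i\subseteq V_i$ of ranks $r_i$, for $1\leq i\leq q$, and $\n=(n_1,\ldots,n_q)\in\N_0^q$, we put
$$
M^{\n}=S_{n_1}(M_1)\cdots S_{n_q}(M_q)\subseteq S(V_1\oplus\cdots\oplus V_q).
$$
This is an admissible module of rank $\rho(\n)=\prod_i\rho_i(n_i)$, where $\rho_i(n)=\binom{n+r_i-1}{r_i-1}$. We write $\e_i$ for the standard basis vectors of $\mathbb{Z}^q$ and $\one$ for their sum. Thus $M^{\one}=M_1\cdots M_q$ lies in $V_1\otimes\cdots\otimes V_q$, even when some of the $M_i$ coincide.

\begin{definition}
A \emph{model} is a reduced scheme $X$ with a proper morphism $X\to\Spec R$ that is an isomorphism over $U$, such that $U$ is dense in $X$ and $\OO_X(W)$ is integrally closed in $\OO_X(W\cap U)$ for every affine open $W\subseteq X$. For an admissible module $M$, let $M\OO_X$ be the $\OO_X$-submodule generated by $M$ in the direct image of $\widetilde{M}|_U$. We say that $X$ \emph{carries} $M$ if $M\OO_X$ is locally free.
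\end{definition}

Let $X$ be a model with closed fibre $E$. Since $E$ is nowhere dense and $\dim X\leq2$, we have $\dim E\leq 1$. By properness, every non-empty closed subset of $X$ meets $E$. Since $R$ has depth two, $H^0(X,\OO_X)=H^0(U,\OO_U)=R$.

The higher direct images of a coherent sheaf under a proper morphism are coherent, and their stalks vanish in degrees above the dimension of the fibre \cite[3.2.1 and 4.2.2]{Grt1961}. For a coherent sheaf $\FF$ on $X$ this gives three facts, which we use freely.
\begin{itemize}
\item $H^1(X,\FF)$ has finite length, denoted by $h^1(\FF)$.
\item $H^2(X,\FF)=0$, so $H^1(X,-)$ is right exact on coherent sheaves.
\item $H^1(X,\FF)=0$ if the support of $\FF$ contains no generic point of $E$, because that support then meets $E$ in a finite set.
\end{itemize}
A \emph{bundle} is a locally free sheaf of constant finite rank.

\begin{lemma}\label{lem:models}
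\begin{enumerate}
\item A model $X$ carries $M$ if and only if it carries $I(M)$, and then $\det(M\OO_X)=I(M)\OO_X$.
\item For every admissible module $J$ of rank one there is a model $X_J$ on which $J\OO_{X_J}$ is invertible and ample.
\item If $J=I(M_1)\cdots I(M_q)$, then $X_J$ carries $M_1,\ldots,M_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $I(M)\OO_X$ is invertible. At each point it is generated by a single maximal minor of a matrix of generators of $M$. By Cramer's rule the corresponding columns are a basis of $M\OO_X$ at that point. The rest is clear.

(2) After multiplying by a non-zero-divisor we may take $J$ to be an ideal. Its blow-up $Y$ is reduced and contains $U$ as a dense open subset. The quotients of $R$ by its minimal primes are analytically unramified, so by Rees's theorem their finitely generated birational extensions have finite normalisation (\cite{Res1961}; see also \cite[\S9.2]{SwnHnk2006}). Hence $Y$ has finite normalisation. The integral closure of $\OO_Y$ in the direct image of $\OO_U$ is therefore coherent, and we let $X_J$ be its relative spectrum. This is a model. The sheaf $J\OO_{X_J}$ is ample because it is the pull-back of $\OO_Y(1)$ under a finite morphism.

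(3) Each factor of an invertible product of fractional ideals is invertible. Now apply (1).
\end{proof}

When $X$ carries $M_1,\ldots,M_q$ we shall always write
$$
\EE_i=M_i\OO_X,\qquad \LL_i=\det\EE_i,\qquad \EE^{\n}=S_{n_1}(\EE_1)\otimes\cdots\otimes S_{n_q}(\EE_q).
$$
A bundle on $X$ embeds in the direct image of its restriction to $U$, so $\EE^{\n}=M^{\n}\OO_X$.

\begin{lemma}\label{lem:sections}
Let $X$ carry $M$ and put $\EE=M\OO_X$. Then $\bigoplus_n H^i(X,S_n(\EE))$ is a finite $S(M)$-module for each $i$, and $H^0(X,\EE)=\ov{M}$.
\end{lemma}

\begin{proof}
A choice of $s$ generators of $M$ makes $\bigoplus_nS_n(\EE)$ a quotient of $\OO_X[Y_1,\ldots,Y_s]$. It is thus the direct image of a coherent sheaf on $X\times_R\mathbb{A}^s_R$. This scheme is proper over $R[Y_1,\ldots,Y_s]$, which gives the first assertion. For $i=0$ it shows that the subring $\bigoplus_nH^0(X,S_n(\EE))$ of $S(V)$ is integral over $S(M)$. Hence $H^0(X,\EE)\subseteq\ov{M}$.

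Conversely, let $v\in\ov{M}$. Let $W=\Spec A$ be an affine open set on which $\EE$ has a basis $t_1,\ldots,t_r$, and put $A'=\OO_X(W\cap U)$. Then $v$ restricts to a linear form in $A'[t_1,\ldots,t_r]$ that is integral over $A[t_1,\ldots,t_r]$. As $A$ is integrally closed in $A'$, the same is true of the polynomial rings. So $v$ has coefficients in $A$, and it is a section of $\EE$ over $W$.
\end{proof}

In particular $H^0(X,\EE^{\n})=\ov{M^{\n}}$ for all $\n$. The next lemma collects the general position arguments that we need.

\begin{lemma}\label{lem:general}
Let $\EE$ be a bundle of rank $r$ on a model, generated by global sections $v_1,\ldots,v_s$.
\begin{enumerate}
\item Given finitely many points of $E$, there are $r$ $R$-linear combinations of the $v_j$ that form a basis of $\EE$ at each of these points.
\item $\EE$ has a filtration with successive quotients $\OO_X,\ldots,\OO_X,\det\EE$.
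\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A$ be an $s\times r$ matrix over $R$. The entries of $[v_1\ \cdots\ v_s]A$ are a basis at $x\in E$ exactly when a certain non-zero polynomial over $k(x)$ does not vanish at $A$ modulo $\m$. Expanding its coefficients in a $k$-basis of $k(x)$, we see that this defines a non-empty Zariski open subset of $k^{sr}$. Finitely many such subsets have a common point, since $k$ is infinite.

(2) Suppose that $r\geq2$. The pairs $(x,a)\in E\times_k\mathbb{A}^s_k$ with $\sum a_jv_j(x)=0$ form a vector bundle of rank $s-r$ over $E$. Its dimension is at most $s-r+1<s$, so some $a\in k^s$ lies outside its image in $\mathbb{A}_k^s$. Lifting $a$ to $R^s$ gives a section of $\EE$ with no zero on $E$, and hence with no zero on $X$. The quotient of $\EE$ by this section is a globally generated bundle of rank $r-1$ with the same determinant. We conclude by induction.
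\end{proof}

We will combine (2) with the following standard construction. Suppose that $\EE$ has a filtration with invertible successive quotients $\II_1,\ldots,\II_r$. Order lexicographically the monomials in a local basis adapted to the filtration. This gives a filtration of $S_n(\EE)$ with successive quotients
\begin{equation}\label{eq:filt}
\II^{\alpha}=\II_1^{\alpha_1}\otimes\cdots\otimes\II_r^{\alpha_r},\qquad \alpha\in\N_0^r,\quad |\alpha|=n.
\end{equation}
Tensor products of such symmetric powers are filtered in the same way, and the construction is functorial for maps that respect the filtrations.

The first part of the next definition is \cite[Definition 2]{KKV2025}, stated for admissible modules.

\begin{definition}\label{def:jr}
For $1\leq i\leq q$, let $B_i\subseteq M_i$ be generated by $r_i$ elements. Then $(B_1,\ldots,B_q)$ is a \emph{joint reduction} of $(M_1,\ldots,M_q)$ if
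$$
M^{(n+1)\one}=\sum_{i=1}^qB_i\,M^{(n+1)\one-\e_i}
$$
for some $n\geq0$. The least such $n$ is the \emph{joint reduction number}. We call $(B_1,\ldots,B_q)$ a \emph{pairwise joint reduction} if $(B_i,B_j)$ is a joint reduction of $(M_i,M_j)$ whenever $i\neq j$.
\end{definition}

The following is a geometric form of the valuative criterion in \cite[Theorem 7]{KKV2025}.

\begin{proposition}\label{prop:jr}
Let $X$ carry $M_1,\ldots,M_q$, let $B_i\subseteq M_i$ be $r_i$-generated, and let $C_i$ be the support of $\EE_i/B_i\OO_X$. Then $(B_1,\ldots,B_q)$ is a joint reduction if and only if $C_1\cap\cdots\cap C_q=\emptyset$. For $q\geq2$, pairwise joint reductions exist.
\end{proposition}

\begin{proof}
Suppose that $x$ lies in every $C_i$. Choose non-zero linear forms $\ell_i$ on the fibres $\EE_i\otimes k(x)$ that vanish on $B_i$. Then $\ell_1^{n+1}\otimes\cdots\otimes\ell_q^{n+1}$ vanishes on the right side of the equation in Definition \ref{def:jr}. It does not vanish on the left side, which generates $\EE^{(n+1)\one}$. So the equation fails for every $n$.

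Conversely, suppose that the intersection is empty. Put $N=\sum_iM_1\cdots B_i\cdots M_q$. Then $N$ generates $\EE^{\one}$, so $N$ is admissible and $M^{\one}\subseteq\ov{N}$ by Lemma \ref{lem:sections}. Thus $S(M^{\one})$ is finite over $S(N)$, and $S_{n+1}(M^{\one})=NS_n(M^{\one})$ for large $n$. The image of this equality under the algebra map $S(V_1\otimes\cdots\otimes V_q)\to S(V_1\oplus\cdots\oplus V_q)$ is the required equation.

For existence, choose $B_1,B_2,\ldots$ in turn by Lemma \ref{lem:general}(1). We ask that $B_i$ generate $\EE_i$ at the generic points of $E$, which makes $C_i\cap E$ finite, and at the finitely many points of $E\cap(C_1\cup\cdots\cup C_{i-1})$. For $i\neq j$ the closed set $C_i\cap C_j$ then misses $E$, so it is empty.
\end{proof}

\section{The genus of a module}

In this section we attach an integer to each admissible module and show that it governs the first cohomology of the symmetric powers. Let $I$ be admissible of rank one and let $a,b\in I$. Then $Q=(a,b)$ is a reduction of $I$, meaning that $I^{n+1}=QI^n$ for large $n$, exactly when $(Ra,Rb)$ is a joint reduction of $(I,I)$. By Proposition \ref{prop:jr} such a $Q$ exists, and it generates $I\OO_X$ on every model that carries $I$.

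\begin{definition}\label{def:genus}
Let $M$ be admissible, let $I=I(M)$, and let $Q$ be a two-generated reduction of $I$. The \emph{genus} of $M$ is
$$
g(M)=\sum_{n\geq1}n\,\lambda\left(\ov{I^{n+1}}/Q\ov{I^n}\right).
$$
\end{definition}

Lemma \ref{lem:genus} will show that this sum is finite and independent of $Q$. For an $\m$-primary ideal it is the known expression for $\ov{e}_2$; see \cite{Hnk1987} and \cite{Ith1992}. For a bundle $\GG$ on a model $X$, put
$$
\kappa(\GG)=\rank(\GG)\,h^1(\OO_X)-h^1(\GG).
$$
The goal of the section is the following estimate.

\begin{theorem}\label{thm:limit}
Let $X$ carry $M_1,\ldots,M_q$, where $q\geq1$, and put $g=g(M_1\cdots M_q)$. Then for every $\n\in\N_0^q$,
$$
0\ \leq\ g-\frac{\kappa(\EE^{\n})}{\rho(\n)}\ \leq\ \binom{g+1}{2}\sum_{i=1}^q\frac{r_i}{n_i+r_i}.
$$
\end{theorem}

Two lemmas precede the proof.

\begin{lemma}\label{lem:kappa}
Let $\GG$ be a bundle of rank $r$ on a model.
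\begin{enumerate}
\item If $\GG$ has a filtration whose successive quotients are bundles $\GG_j$, then $\kappa(\GG)\geq\sum_j\kappa(\GG_j)$.
\item If $\LL$ is a globally generated invertible sheaf, then $\kappa(\GG)\leq\kappa(\GG\otimes\LL)$.
\item If $\GG$ is globally generated, then $\kappa(\det\GG)\leq\kappa(\GG)\leq r\,\kappa(\det\GG)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the subadditivity of $h^1$. For the other parts, let $\GG\to\GG'$ be a map of bundles of equal rank that is surjective at the generic points of $E$. Its cokernel has no $H^1$, so $H^1(X,\GG)\to H^1(X,\GG')$ is onto. Therefore $\kappa(\GG)\leq\kappa(\GG')$.

For (2), apply this to multiplication by a section that generates $\LL$ at the generic points of $E$. For (3), choose sections $b_1,\ldots,b_r$ that form a basis of $\GG$ at those points. The map
$$
\GG\lra(\det\GG)^{\oplus r},\qquad v\longmapsto\big(b_1\wedge\cdots\wedge b_{j-1}\wedge v\wedge b_{j+1}\wedge\cdots\wedge b_r\big)_{1\leq j\leq r}
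$$
is an isomorphism wherever the $b_j$ form a basis. This gives the second inequality. The first follows from (1) and Lemma \ref{lem:general}(2), as $\kappa(\OO_X)=0$.
\end{proof}

\begin{lemma}\label{lem:genus}
Let $X$ carry $M$, and put $I=I(M)$ and $\LL=I\OO_X$.
\begin{enumerate}
\item $g(M)$ is finite and independent of $Q$, and for all $n\geq0$,
$$\min\{n,g(M)\}\leq\kappa(\LL^n)\leq g(M).$$
\item $g(M)\leq h^1(\OO_X)$, with equality if $X=X_I$.
\item If $I_i=I(M_i)$ and $a_1,\ldots,a_q\geq1$, then
$$g(M_1\cdots M_q)=g(I_1^{a_1}\cdots I_q^{a_q})=g(I_1\cdots I_q)\geq\max_ig(M_i).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $d_n=\kappa(\LL^n)-\kappa(\LL^{n-1})$ for $n\geq1$. These integers are non-negative by Lemma \ref{lem:kappa}(2). Their sum is at most $h^1(\OO_X)$, so almost all of them vanish. The two generators of $Q$ give exact Koszul sequences $0\to\LL^{n-1}\to(\LL^n)^{\oplus2}\to\LL^{n+1}\to0$. By Lemma \ref{lem:sections} we obtain, for $n\geq1$, exact sequences
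$$
0\to\ov{I^{n+1}}/Q\ov{I^n}\to H^1(X,\LL^{n-1})\to H^1(X,\LL^n)^{\oplus2}\to H^1(X,\LL^{n+1})\to0.
$$
Hence $\lambda(\ov{I^{n+1}}/Q\ov{I^n})=d_n-d_{n+1}$. It follows that $d_1\geq d_2\geq\cdots$ and that
$$g(M)=\sum_nn(d_n-d_{n+1})=\sum_nd_n.$$
Now $\kappa(\LL^n)=d_1+\cdots+d_n\leq g(M)$. This partial sum is at least $n$ if $d_n>0$, and it equals $g(M)$ if $d_n=0$.

(2) By (1), $g(M)=h^1(\OO_X)-h^1(\LL^n)$ for large $n$. On $X_I$ the last term vanishes for large $n$, since $\LL$ is ample.

(3) Work on a model carrying all the $M_i$, and now put $\LL=\LL_1\otimes\cdots\otimes\LL_q$. By Lemma \ref{lem:kappa}(2), for all $j_1,\ldots,j_q\geq0$,
\begin{equation}\label{eq:sandwich}
\kappa(\LL^{\min j_i})\leq\kappa(\LL_1^{j_1}\otimes\cdots\otimes\LL_q^{j_q})\leq\kappa(\LL^{\max j_i}).
\end{equation}
Taking $j_i=na_i$ with $n$ large and using (1) gives the second equality. The first follows in the same way, because $\det\EE^{\one}\cong\bigotimes_i\LL_i^{a_i}$ with $a_i=\prod_{j\neq i}r_j$. The inequality holds because $\kappa(\LL_i^n)\leq\kappa(\LL^n)$.
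\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Put $\LL=\LL_1\otimes\cdots\otimes\LL_q$, so that $\min\{j,g\}\leq\kappa(\LL^j)\leq g$ by Lemma \ref{lem:genus}. By Lemma \ref{lem:general}(2) and \eqref{eq:filt}, the bundle $\EE^{\n}$ has a filtration with $\rho(\n)$ invertible quotients. They are indexed by the $q$-tuples of monomials whose $i$th member has degree $n_i$ in $r_i$ variables. The quotient attached to such a tuple is $\LL_1^{j_1}\otimes\cdots\otimes\LL_q^{j_q}$, where $j_i$ is the exponent of the last variable in the $i$th monomial.

Step I: The filtration shows that $\det\EE^{\n}$ is a product of non-negative powers of the $\LL_i$. Thus $\kappa(\det\EE^{\n})\leq g$ by \eqref{eq:sandwich}. Lemma \ref{lem:kappa}(3) now gives $\kappa(\EE^{\n})\leq\rho(\n)g$, which is the first inequality.

Step II: Write $t^+=\max\{t,0\}$. By \eqref{eq:sandwich},
$$
g-\kappa(\LL_1^{j_1}\otimes\cdots\otimes\LL_q^{j_q})\leq(g-\min_i j_i)^+\leq\sum_i(g-j_i)^+.
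$$
Average this over all tuples and apply Lemma \ref{lem:kappa}(1). It remains to show that the mean of $(g-j)^+$ over the monomials of degree $n$ in $r$ variables, where $j$ is the last exponent, is at most $\binom{g+1}{2}\frac{r}{n+r}$.

We have $\sum_{j\geq0}(g-j)^+=\binom{g+1}{2}$. If $r\geq2$, the proportion of monomials with a given last exponent $j\leq n$ is
$$
\binom{n-j+r-2}{r-2}\Big/\binom{n+r-1}{r-1}\leq\frac{r-1}{n+r-1}\leq\frac{r}{n+r},
$$
and the bound follows. If $r=1$, the mean is $(g-n)^+$, and
$(n+1)(g-n)^+\leq\sum_{j=0}^n(g-j)^+\leq\binom{g+1}{2}$.
\end{proof}

\section{Reduction-number-zero for two-dimensional Cohen-Macaulay local rings}

In this section $M_1,\ldots,M_q$ are admissible modules of ranks $r_1,\ldots,r_q$, with $q\geq2$, and $(B_1,\ldots,B_q)$ is an arbitrary pairwise joint reduction. Put
$$
g_i=g(M_i),\qquad \delta=g_1+\cdots+g_q-g(M_1\cdots M_q),
$$
and, for $\n\in\N_0^q$,
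$$
D_{\n}=\ov{M^{\n}}\Big/\sum_{i=1}^qS_{n_1}(B_1)\cdots\ov{S_{n_i}(M_i)}\cdots S_{n_q}(B_q).
$$
In the $i$th summand, every factor other than the $i$th is the module $S_{n_j}(B_j)$ generated by the products of $n_j$ elements of $B_j$. We show that $\delta$ controls all the $D_{\n}$.

\begin{theorem}\label{thm:defect}
The length of $D_{\n}$ is finite and independent of the pairwise joint reduction. The ratio $\lambda(D_{\n})/\rho(\n)$ is non-decreasing in each $n_i$, and
$$
\delta-\sum_{i=1}^q\binom{g_i+1}{2}\frac{r_i}{n_i+r_i}\ \leq\ \frac{\lambda(D_{\n})}{\rho(\n)}\ \leq\ \delta
$$
for all $\n\in\N_0^q$. In particular $\delta=\sup_{\n}\lambda(D_{\n})/\rho(\n)\geq0$.
\end{theorem}

\begin{proof}
Let $X$ carry all the $M_i$. Choose free modules $P_i$ of rank $r_i$ and surjections $P_i\to B_i$. Put $\mathcal{P}_i=P_i\otimes_R\OO_X$, and let $\phi_i:\mathcal{P}_i\to\EE_i$ be the induced maps. Then $\phi_i$ is an isomorphism away from $C_i$. By Proposition \ref{prop:jr}, at each point of $X$ all the $\phi_i$ but at most one are isomorphisms.

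Step I: We construct an exact sequence of sheaves. Let $T=S(P_1\oplus\cdots\oplus P_q)$, an $\N_0^q$-graded polynomial ring over $R$. Consider the graded sheaves of $T$-algebras
$$
\GG_0=T\otimes_R\OO_X,\qquad \GG_i=S(\mathcal{P}_1\oplus\cdots\oplus\EE_i\oplus\cdots\oplus\mathcal{P}_q),\qquad \GG=\bigoplus_{\n}\EE^{\n}.
$$
The $\phi_j$ induce $T$-algebra maps $u_i:\GG_0\to\GG_i$ and $v_i:\GG_i\to\GG$, and the composite $v_iu_i$ does not depend on $i$. Let $\mathcal{Z}\cong\GG_0^{\oplus(q-1)}$ be the sheaf of $q$-tuples of sections of $\GG_0$ with sum zero. We get a complex of graded $T$-modules
\begin{equation}\label{eq:ses}
0\lra\mathcal{Z}\xrightarrow{\ \oplus u_i\ }\bigoplus_{i=1}^q\GG_i\xrightarrow{\ \sum v_i\ }\GG\lra0.
\end{equation}
We claim that it is exact. At a given point, choose $l$ so that $\phi_j$ is an isomorphism for all $j\neq l$. At that point $v_l$ is an isomorphism, and so is $u_j$ for each $j\neq l$. The first fact shows that $\sum v_i$ is onto and that its kernel projects isomorphically onto $\bigoplus_{j\neq l}\GG_j$. The second shows that $\mathcal{Z}$ also maps isomorphically onto $\bigoplus_{j\neq l}\GG_j$. This proves the claim.

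Step II: We take cohomology. By Lemma \ref{lem:sections}, the cokernel of $\sum v_i$ on global sections of degree $\n$ is $D_{\n}$. Put $H=H^1(X,\OO_X)$ and $D=\bigoplus_{\n}D_{\n}$. Then \eqref{eq:ses} gives an exact sequence of graded $T$-modules
\begin{equation}\label{eq:les}
0\lra D\lra H^{\oplus(q-1)}\otimes_RT\lra\bigoplus_{i=1}^qH^1(X,\GG_i)\lra H^1(X,\GG)\lra0.
\end{equation}
In degree $\n$, the sheaf $\GG_i$ is a direct sum of $\rho(\n)/\rho_i(n_i)$ copies of $S_{n_i}(\EE_i)$. Counting lengths in \eqref{eq:les}, we find
\begin{equation}\label{eq:D}
\frac{\lambda(D_{\n})}{\rho(\n)}=\sum_{i=1}^q\frac{\kappa(S_{n_i}(\EE_i))}{\rho_i(n_i)}-\frac{\kappa(\EE^{\n})}{\rho(\n)}.
\end{equation}
The right side does not involve the $B_i$.

Step III: Apply Theorem \ref{thm:limit} to each $M_i$ separately and to the whole family. Together with \eqref{eq:D}, this gives the asserted lower bound. It also shows that $\lambda(D_{\n})/\rho(\n)$ tends to $\delta$ when all the $n_i$ tend to infinity.

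By \eqref{eq:les}, $D$ is a graded $T$-submodule of $H^{\oplus(q-1)}\otimes_RT$, and $H$ has finite length. Lemma \ref{lem:mono} of the appendix therefore shows that $\lambda(D_{\n})/\rho(\n)$ is non-decreasing in each $n_i$. So it never exceeds its limit $\delta$.
\end{proof}

The general form of Rees's criterion follows.

\begin{theorem}\label{thm:criterion}
With notation as above, the following are equivalent.
\begin{enumerate}
\item $g(M_1\cdots M_q)=g(M_1)+\cdots+g(M_q)$.
\item $D_{\n}=0$ for all $\n\in\N_0^q$.
\item $D_{\n}=0$ for one $\n$ satisfying $n_i\geq q\,r_i\binom{g_i+1}{2}$ for all $i$.
\item $\ov{M^{\n}}=B_i\ov{M^{\n-\e_i}}+B_j\ov{M^{\n-\e_j}}$ whenever $i\neq j$ and $n_i,n_j\geq1$.
\end{enumerate}
These conditions imply that $\ov{M^{\n}}=\ov{S_{n_1}(M_1)}\cdots\ov{S_{n_q}(M_q)}$ for all $\n$. They hold whenever at most one of the $M_i$ has positive genus.
\end{theorem}

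\begin{proof}
The upper bound in Theorem \ref{thm:defect} gives (1) $\Rightarrow$ (2), and (2) $\Rightarrow$ (3) is trivial.

(3) $\Rightarrow$ (1): For such an $\n$, each term of the sum in Theorem \ref{thm:defect} is less than $1/q$. The non-negative integer $\delta$ is then less than $1$.

(2) $\Rightarrow$ (4): The right side of (4) lies in the left side by Lemma \ref{lem:sections}. In the denominator of $D_{\n}$, the $i$th summand lies in $B_j\ov{M^{\n-\e_j}}$ and all the others lie in $B_i\ov{M^{\n-\e_i}}$. This gives the opposite inclusion.

(4) $\Rightarrow$ (2): If $\n$ has at most one non-zero entry, then $D_{\n}=0$ by definition. Otherwise (4) gives $D_{\n}=B_iD_{\n-\e_i}+B_jD_{\n-\e_j}$ for some $i\neq j$, and we use induction on $n_1+\cdots+n_q$.

The product $\prod_i\ov{S_{n_i}(M_i)}$ lies between the denominator and the numerator of $D_{\n}$, so (2) implies that it equals $\ov{M^{\n}}$. Finally, if at most one $g_i$ is positive, then $\delta\leq0$ by Lemma \ref{lem:genus}(3), and so $\delta=0$.
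\end{proof}

\begin{remark}
For the pair $(M,M)$, Lemma \ref{lem:genus}(3) gives $\delta=g(M)$. Hence the pair $(M,N)$ satisfies the conditions of Theorem \ref{thm:criterion} for every admissible $N$ if and only if $g(M)=0$. For $\m$-primary ideals in a normal ring, the sufficiency is \cite[Theorem 3.5]{OWY2016}.
\end{remark}

\section{Normal Buchsbaum-Rim coefficients of modules and ideals}

We now return to modules of finite colength. In this section we read off the genus from the normal Buchsbaum-Rim polynomial, and this completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:coeff}
Let $M$ have finite colength in a free module $F$ of rank $r$, and put $I=I(M)$. For large $n$, the length of $S_n(F)/\ov{S_n(M)}$ is a polynomial in $n$ of degree at most $r+1$. Its coefficients, as defined in \eqref{eq:coeff}, satisfy
$$
\ov{e}_0(M)=br(M),\qquad\ov{e}_1(M)=\ov{e}_1(I),\qquad\ov{e}_2(M)=\ov{e}_2(I)=g(M),
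$$
where $br(M)$ is the Buchsbaum-Rim multiplicity.
\end{theorem}

The proof uses a little intersection theory on a model $X$. For a coherent sheaf $\FF$ supported in $E$, put $\chi(\FF)=\lambda(H^0(X,\FF))-h^1(\FF)$. Call an invertible ideal sheaf $\II\subseteq\OO_X$ \emph{exceptional} if $\II|_U=\OO_U$. For exceptional $\II$ and $\JJ$ define
$$
c(\II)=\chi(\OO_X/\II),\qquad\langle\II,\JJ\rangle=c(\II\JJ)-c(\II)-c(\JJ).
$$
This pairing is symmetric. Since $\II/\II\JJ=\II\otimes\OO_X/\JJ$, it equals $\chi(\II\otimes\OO_X/\JJ)-\chi(\OO_X/\JJ)$. That is the degree of $\II$ on the subscheme defined by $\JJ$, which is proper and of dimension at most one over an Artinian quotient of $R$. On such a scheme the degree of invertible sheaves is additive under tensor products \cite[\S10]{Lpm1969}. So the pairing is additive in each variable, and
\begin{equation}\label{eq:quadratic}
c(\JJ_1\cdots\JJ_t)=\sum_ic(\JJ_i)+\sum_{i<j}\langle\JJ_i,\JJ_j\rangle
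\end{equation}
for all exceptional $\JJ_1,\ldots,\JJ_t$.

\begin{lemma}\label{lem:RR}
Let $N$ have finite colength in a free module $G$, and let $X$ carry $N$. Then
$\lambda(G/\ov{N})=\chi(G\OO_X/N\OO_X)+\kappa(N\OO_X)$.
\end{lemma}

\begin{proof}
Put $\FF=G\OO_X/N\OO_X$ and count lengths in the exact sequence
\[
0\to G/\ov{N}\to H^0(X,\FF)\to H^1(X,N\OO_X)\to H^1(X,G\OO_X)\to H^1(X,\FF)\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coeff}]
Step I: We choose a model on which the inclusion $M\subseteq F$ becomes triangular. Fix a basis $f_1,\ldots,f_r$ of $F$, and let $M^{(i)}$ be the image of $M$ in $F/(Rf_1+\cdots+Rf_i)$. It has finite colength there. Let $X$ carry $M^{(0)},\ldots,M^{(r-1)}$, and put $\EE=M\OO_X$.

The kernel of the surjection $M^{(i-1)}\OO_X\to M^{(i)}\OO_X$ is invertible. It is contained in $\OO_Xf_i$, with equality on $U$, so it is $\II_if_i$ for an exceptional $\II_i$. Thus $\EE\subseteq F\OO_X$ is an inclusion of filtered bundles that induces the inclusions $\II_i\subseteq\OO_X$ on the successive quotients. Taking determinants gives $I\OO_X=\II_1\cdots\II_r$.

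Step II: We compute the Euler characteristic. By \eqref{eq:filt} and the snake lemma, $S_n(F)\OO_X/S_n(\EE)$ has a filtration with quotients $\OO_X/\II^{\alpha}$, for $|\alpha|=n$. Put $c_i=c(\II_i)$ and $c_{ij}=\langle\II_i,\II_j\rangle$. By \eqref{eq:quadratic},
$$
c(\II^{\alpha})=\sum_i\alpha_ic_i+\sum_i\binom{\alpha_i}{2}c_{ii}+\sum_{i<j}\alpha_i\alpha_jc_{ij}.
$$
For $\beta\in\N_0^r$, the coefficient of $t^n$ in $\prod_it^{\beta_i}/(1-t)^{\beta_i+1}$ is
$$
\sum_{|\alpha|=n}\prod_i\binom{\alpha_i}{\beta_i}=\binom{n+r-1}{|\beta|+r-1}.
$$
Set $b=\sum_ic_i$ and $e=\sum_{i\leq j}c_{ij}$. Then $\sum_{|\alpha|=n}c(\II^{\alpha})=b\binom{n+r-1}{r}+e\binom{n+r-1}{r+1}$. By Lemma \ref{lem:RR} and Pascal's rule, for every $n\geq0$,
\begin{equation}\label{eq:length}
\lambda\left(\frac{S_n(F)}{\ov{S_n(M)}}\right)=e\binom{n+r}{r+1}-(e-b)\binom{n+r-1}{r}+\kappa(S_n(\EE)).
\end{equation}

Step III: We identify the coefficients. By Lemma \ref{lem:sections}, $\bigoplus_nH^1(X,S_n(\EE))$ is a finite graded $S(M)$-module, and its components have finite length. So $\kappa(S_n(\EE))$ is a polynomial for large $n$. By Theorem \ref{thm:limit}, its ratio to $\binom{n+r-1}{r-1}$ tends to $g(M)$. The polynomial is therefore $g(M)\binom{n+r-2}{r-1}$ plus terms of degree less than $r-1$. Comparing \eqref{eq:length} with \eqref{eq:coeff} gives
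$$
\ov{e}_0(M)=e,\qquad\ov{e}_1(M)=e-b,\qquad\ov{e}_2(M)=g(M).
$$
The finite $S(M)$-module $\bigoplus_n\ov{S_n(M)}/S_n(M)$ is killed by a power of $\m$, and $\dim S(M)/\m S(M)\leq r+1$ (see \cite[Lemma 4]{KKV2025}). Its Hilbert function is thus $O(n^r)$, and so $e=br(M)$.

Finally, apply the same formulas to $I\subseteq R$ on the same model. They give $\ov{e}_2(I)=g(I)$, which is $g(M)$ by definition. With $\LL=\II_1\cdots\II_r$ they also give
\[
\ov{e}_1(I)=\langle\LL,\LL\rangle-c(\LL)=\sum_{i,j}c_{ij}-\sum_ic_i-\sum_{i<j}c_{ij}=e-b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:coeff} and Lemma \ref{lem:genus}(3), conditions (1) and (4) both say that $g(M_1M_2)=g(M_1)+g(M_2)$. By Theorem \ref{thm:criterion}, this implies (3) and the equality $\ov{M_1M_2}=\ov{M_1}\cdot\ov{M_2}$. Joint reductions exist, so (3) implies (2).

Assume (2). Then $\ov{M_1M_2}=B_1\ov{M_2}+\ov{M_1}B_2$. In the notation of the proof of Proposition \ref{prop:jr}, a point of $C_1\cap C_2$ would give a form $\ell_1\otimes\ell_2$ that vanishes on the right side and not on the left. Hence $C_1\cap C_2=\emptyset$, and $(B_1,B_2)$ is a joint reduction. Theorem \ref{thm:criterion} now gives (1).
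\end{proof}

\begin{remark}
Take $n=1$ in \eqref{eq:length}, for $M$ and for $I$, and use $\kappa(\det\EE)\leq\kappa(\EE)$. The result is
$$
\lambda(R/\ov{I})-\lambda(F/\ov{M})\leq e(I)-br(M),
$$
with equality when $\ov{e}_2(I)=0$. Over a regular ring, the equality is the multiplicity formula of Kodiyalam and Mohan \cite[\S4]{KdyMhn2015}.
\end{remark}

Our first example shows that the upper bound in Theorem \ref{thm:defect} is attained, and that constant terms do not detect the joint reduction equations.

\begin{example}\label{ex:cubic}
Let $R=\mathbb{C}[[x,y,z]]/(x^3+y^3+z^3)$. The tangent cone is reduced, so the powers of $\m$ are integrally closed. We have $\lambda(R/\m^n)=3\binom{n+1}{2}-3n+1$ for $n\geq1$. Thus $g(\m)=1$, and $\LL=\m\OO_X$ satisfies $\kappa(\LL^j)=1$ for all $j\geq1$.

If $M_i=\m F_i$ for $i=1,2$, then $\delta=1$. Formula \eqref{eq:D} gives $\lambda(D_{\n})=\rho(\n)$ whenever $n_1,n_2\geq1$.

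Now let $M_1=M_2=\m\oplus R$, so that $M_1M_2=\m^2\oplus\m\oplus\m\oplus R$. Again $\delta=1$, so the conditions of Theorem \ref{thm:main} fail. The last term of \eqref{eq:length} is $n$ for $M_1$ and $M_2$, and it is $\binom{n+3}{3}-1$ for $M_1M_2$. All three polynomials therefore have constant term zero, and the constant terms are additive.
\end{example}

The second example shows that the conditions can hold when both modules have positive genus.

\begin{example}
Let $R=k[[s^3,t^3,s^4t^2,s^2t^4]]$, and put $x=s^3$ and $y=t^3$. This complete domain is free over $k[[x,y]]$ with basis $1,s^4t^2,s^2t^4$, so it satisfies our hypotheses. Let $I=(x,y^2)$ and $J=(x^2,y)$. Integral closures of ideals of $R$ are contracted from $k[[s,t]]$. Hence a monomial $x^uy^v$ of $R$, with $u,v\in\frac13\mathbb{Z}$, lies in $\ov{I^n}$ exactly when $2u+v\geq2n$. It lies in $\ov{(IJ)^n}$ exactly when $2u+v\geq3n$ and $u+2v\geq3n$. Counting the remaining monomials for each basis element gives, for $n\geq1$,
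\begin{align*}
\lambda(R/\ov{I^n})&=n(n+1)+(n-1)^2+n(n-1)=3n^2-2n+1,\\
\lambda(R/\ov{(IJ)^n})&=(3n^2+2n)+2(3n^2-3n+1)=9n^2-4n+2.
\end{align*}
By symmetry $\ov{e}_2(I)=\ov{e}_2(J)=1$, while $\ov{e}_2(IJ)=2$. By Lemma \ref{lem:genus}(3), the conditions of Theorem \ref{thm:main} hold whenever $I(M_1)$ and $I(M_2)$ are powers of $I$ and $J$. For instance, one may take the column spaces of
$$
\begin{bmatrix}x&y^2&0\\0&x&y^2\end{bmatrix}\qquad\text{and}\qquad\begin{bmatrix}x^2&y&0\\0&x^2&y\end{bmatrix}.
$$
\end{example}

\section{Modules of genus zero and pseudo-rational local rings}

For integrally closed modules of genus zero, the bars in Theorem \ref{thm:criterion} can be removed and joint reductions that are not pairwise can be handled too. We prove this and then describe the rings over which every module has genus zero. For rational singularities, the assertion about products is essentially contained in Lipman's argument in \cite[\S7]{Lpm1969}.

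\begin{theorem}\label{thm:zero}
Let $M_1,\ldots,M_q$, with $q\geq2$, be integrally closed admissible modules of genus zero. Then every $M^{\n}$ is integrally closed. Further, let $B_i\subseteq M_i$ be $r_i$-generated submodules.
\begin{enumerate}
\item $M_1\cdots M_q=\sum_iM_1\cdots M_{i-1}B_iM_{i+1}\cdots M_q$ if and only if $(B_1,\ldots,B_q)$ is a joint reduction. Thus every joint reduction has joint reduction number zero.
\item $M_1\cdots M_q=\sum_iB_1\cdots B_{i-1}M_iB_{i+1}\cdots B_q$ if and only if $(B_1,\ldots,B_q)$ is a pairwise joint reduction.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $J=I(M_1)\cdots I(M_q)$ and $X=X_J$. By Lemma \ref{lem:genus} and the inequality $\delta\geq0$, we have $h^1(\OO_X)=g(J)\leq\sum_ig(M_i)=0$. By right exactness, every globally generated coherent sheaf on $X$ has vanishing $H^1$.

To show that $M^{\n}$ is integrally closed we may assume that $\sum n_i\geq2$. Apply Theorem \ref{thm:criterion} to the list in which $M_i$ is repeated $n_i$ times. It shows that $\bigotimes_iM_i^{\otimes n_i}$ maps onto the global sections of $\mathcal{T}=\bigotimes_i\EE_i^{\otimes n_i}$. The kernel of $\mathcal{T}\to\EE^{\n}$ is the sum of the images of the endomorphisms $1-\tau$ of $\mathcal{T}$, where $\tau$ interchanges two copies of some $\EE_i$. It is therefore globally generated. Hence $H^0(X,\mathcal{T})\to H^0(X,\EE^{\n})$ is onto, and $\ov{M^{\n}}=M^{\n}$.

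(1) The equation makes $(B_1,\ldots,B_q)$ a joint reduction by definition. Conversely, take a joint reduction. Let $\KK_{\bullet}$ be the tensor product of the two-term complexes $\phi_i:\mathcal{P}_i\to\EE_i$ defined as in \S3, with $\EE_i$ in degree zero. At each point some $\phi_i$ is an isomorphism, by Proposition \ref{prop:jr}, so $\KK_{\bullet}$ is exact. The kernel of the surjection $\KK_1\to\KK_0$ is a quotient of $\KK_2$ and so is globally generated. Thus
$$
\bigoplus_iP_i\otimes\ov{M^{\one-\e_i}}=H^0(X,\KK_1)\lra H^0(X,\KK_0)=\ov{M^{\one}}
$$
is onto. The bars may be removed by the previous paragraph.

(2) For a pairwise joint reduction the equation says that $D_{\one}=0$, which holds by Theorem \ref{thm:criterion}. Conversely, suppose that $x\in C_i\cap C_j$ with $i\neq j$. Choose non-zero linear forms $\ell_1,\ldots,\ell_q$ on the fibres of $\EE_1,\ldots,\EE_q$ at $x$, with $\ell_i(B_i)=0$ and $\ell_j(B_j)=0$. Every summand on the right has $B_i$ or $B_j$ as a factor. So $\ell_1\otimes\cdots\otimes\ell_q$ vanishes on the right side and not on the left.
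\end{proof}

\begin{remark}
It is asked in \cite[Remark 13]{KKV2025} whether, over a regular ring, the equation in (2) holds for every joint reduction. Theorem \ref{thm:zero} shows that the answer is no, and that the equation which does hold for every joint reduction is the one in (1). For example, in $k[[x,y]]$ the triple $(x,x,y)$ is a joint reduction of $(\m,\m,\m)$ that is not pairwise.
\end{remark}

\begin{theorem}\label{thm:rings}
The following conditions on $R$ are equivalent.
\begin{enumerate}
\item $\ov{e}_2(\fa)=0$ for every $\m$-primary ideal $\fa$.
\item Every admissible module has genus zero.
\item $M_1M_2=B_1M_2+M_1B_2$ for all integrally closed admissible modules $M_1,M_2$ and all their joint reductions $(B_1,B_2)$.
\item The assertion of {\rm (3)} holds when $M_1=M_2$ is an $\m$-primary ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): Let $J=I(M)$. Since $J$ is invertible on $U$, the ideal $\fa=\m J(R:_KJ)$ is $\m$-primary. The model $X_{\fa}$ carries $J$, and hence $M$, by Lemma \ref{lem:models}. Lemma \ref{lem:genus}(2) and Theorem \ref{thm:coeff} give $g(M)\leq h^1(\OO_{X_{\fa}})=\ov{e}_2(\fa)=0$.

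Theorem \ref{thm:zero} gives (2) $\Rightarrow$ (3), and (3) $\Rightarrow$ (4) is trivial.

(4) $\Rightarrow$ (1): By Lemma \ref{lem:sections}, there is an $s\geq1$ with $\ov{\fa^{n+s}}=\fa^n\ov{\fa^s}$ for all $n\geq0$. All powers of $I=\ov{\fa^s}$ are then integrally closed. If $Q$ is a two-generated reduction of $I$, then (4) gives $I^2=QI$. So $g(I)=0$ by Definition \ref{def:genus}. On $X=X_{\fa}$ we have $I\OO_X=(\fa\OO_X)^s$, so $g(\fa)=g(I)$ by Lemma \ref{lem:genus}(1). Hence $\ov{e}_2(\fa)=0$.
\end{proof}

A related characterisation of rational singularities, through products of integrally closed ideals, is due to Cutkosky \cite{Ctk1990}. A two-dimensional pseudo-rational local ring in the sense of \cite{LpmTss1981} is normal and analytically unramified, and it satisfies (1); see \cite{Res1981}. Regular rings and rational singularities are examples. We therefore obtain the following extension of \cite[Theorem 12]{KKV2025}.

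\begin{corollary}
Over a two-dimensional pseudo-rational local ring with infinite residue field, the conclusions of Theorem \ref{thm:zero} hold for all non-zero, finitely generated, torsion-free, integrally closed modules $M_1,\ldots,M_q$.\qed
\end{corollary}

\section{The joint normal Buchsbaum-Rim function}

In this section $M_i$ has finite colength in a free module $F_i$ of rank $r_i$, for $1\leq i\leq q$, and $q\geq2$. We put $I_i=I(M_i)$, and $D_{\n}$ is as in \S3. The mixed multiplicities $e(I_i|I_j)$ are determined by $e(I_iI_j)=e(I_i)+2e(I_i|I_j)+e(I_j)$. We express the joint function through the functions of the individual modules, extending the computation made for regular rings in \cite[\S6]{KKV2025}.

\begin{theorem}\label{thm:joint}
For every $\n\in\N_0^q$,
\begin{align*}
\lambda\left(\frac{F^{\n}}{\ov{M^{\n}}}\right)={}&\sum_{i=1}^q\frac{\rho(\n)}{\rho_i(n_i)}\,\lambda\left(\frac{S_{n_i}(F_i)}{\ov{S_{n_i}(M_i)}}\right)\\
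&+\rho(\n)\sum_{i<j}\frac{n_in_j}{r_ir_j}\,e(I_i|I_j)-\lambda(D_{\n}).
\end{align*}
The last term vanishes for all $\n$ if and only if $\ov{e}_2(M_1\cdots M_q)=\sum_i\ov{e}_2(M_i)$.
\end{theorem}

\begin{proof}
Choose one model $X$ on which all the inclusions $M_i\subseteq F_i$ are triangular, as in Step I of the proof of Theorem \ref{thm:coeff}. Let $\II_{i1},\ldots,\II_{ir_i}$ be the exceptional ideal sheaves attached to $M_i$. Their product is $\LL_i=I_i\OO_X$. That proof shows that $e(I)=\langle I\OO_X,I\OO_X\rangle$ for every ideal $I$ of finite colength carried by $X$. Hence $e(I_i|I_j)=\langle\LL_i,\LL_j\rangle$.

By \eqref{eq:filt}, $\chi(F^{\n}\OO_X/\EE^{\n})/\rho(\n)$ is the mean of $c(\JJ_1\cdots\JJ_q)$, where the $\JJ_i$ run independently through the monomials of degree $n_i$ in $\II_{i1},\ldots,\II_{ir_i}$. By symmetry, each exponent in $\JJ_i$ has mean $n_i/r_i$. So \eqref{eq:quadratic} gives
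$$
\frac{\chi(F^{\n}\OO_X/\EE^{\n})}{\rho(\n)}=\sum_i\frac{\chi\big(S_{n_i}(F_i)\OO_X/S_{n_i}(\EE_i)\big)}{\rho_i(n_i)}+\sum_{i<j}\frac{n_in_j}{r_ir_j}\langle\LL_i,\LL_j\rangle.
$$
Add to this the expression for $\kappa(\EE^{\n})/\rho(\n)$ given by \eqref{eq:D}, and apply Lemma \ref{lem:RR}. This proves the formula. The last assertion follows from Theorems \ref{thm:criterion} and \ref{thm:coeff}.
\end{proof}

\begin{corollary}
Suppose that each $M_i$ is integrally closed and that $\ov{e}_2(I_i)=0$ for each $i$; the second condition is automatic if $R$ is pseudo-rational. Then for all $\n\in\N_0^q$,
\begin{align*}
\lambda\left(\frac{F^{\n}}{M^{\n}}\right)={}&\sum_{i=1}^q\frac{\rho(\n)}{\rho_i(n_i)}\left[br(M_i)\binom{n_i+r_i-1}{r_i+1}+\lambda\left(\frac{F_i}{M_i}\right)\binom{n_i+r_i-1}{r_i}\right]\\
&+\rho(\n)\sum_{i<j}\frac{n_in_j}{r_ir_j}\,e(I_i|I_j).
\end{align*}
\end{corollary}

\begin{proof}
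Each $M_i$ has genus zero by Theorem \ref{thm:coeff}. So $D_{\n}=0$, and all the $M^{\n}$ are integrally closed by Theorem \ref{thm:zero}. By Theorem \ref{thm:limit}, the last term of \eqref{eq:length} vanishes for $M_i$ and every $n$. Taking $n=1$ there gives $b=\lambda(F_i/M_i)$. Hence $\lambda(S_{n_i}(F_i)/S_{n_i}(M_i))$ is the expression in square brackets, and Theorem \ref{thm:joint} finishes the proof.
\end{proof}

Over a regular ring, the formula for a single module is due to Katz and Kodiyalam \cite{KtzKdy1997}.

\section{Appendix: Monotonicity of multigraded Hilbert functions}

We prove here the lemma used in \S3. It is a multigraded form of a familiar fact about shadows of sets of monomials, and the argument is the usual double count.

\begin{lemma}\label{lem:mono}
Let $T$ be an $\N_0^q$-graded polynomial ring over $R$ with $r_i$ variables of degree $\e_i$, for $1\leq i\leq q$. Let $W$ be an $R$-module of finite length, and let $D$ be a graded $T$-submodule of $W\otimes_RT$. Then for all $\n$ and $i$,
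$$
\frac{\lambda(D_{\n})}{\rho(\n)}\leq\frac{\lambda(D_{\n+\e_i})}{\rho(\n+\e_i)}.
$$
\end{lemma}

\begin{proof}
A composition series of $W$ induces a filtration of $D$ whose successive quotients are graded ideals of $k\otimes_RT$. Length is additive, so we may assume that $D$ is such an ideal. Passing to an initial ideal preserves the multigraded Hilbert function, so we may also assume that $D$ is a monomial ideal.

Let $t_1,\ldots,t_{r_i}$ be the variables of degree $\e_i$. Consider the pairs $(w,t_j)$ in which $w$ is a monomial of $D_{\n}$. Give such a pair the weight equal to the exponent of $t_j$ in $wt_j$. The pairs with a fixed $w$ have total weight $n_i+r_i$. Each product $wt_j$ is a monomial of $D_{\n+\e_i}$, and the pairs with a fixed product have total weight at most $n_i+1$. Therefore
$$
(n_i+r_i)\,\lambda(D_{\n})\leq(n_i+1)\,\lambda(D_{\n+\e_i}).
$$
Since $\rho(\n+\e_i)/\rho(\n)=(n_i+r_i)/(n_i+1)$, this is the required inequality.
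\end{proof}

\end{document}
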